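\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\bR{\mathbf R}
\def\eps{\varepsilon}
\def\om{\omega}
\def\la{\lambda}
\def\de{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\def\half{\frac12}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Hodge Laplacian on $L^p$]{The Hodge Laplacian on $L^p$: contractivity, Riesz transforms and the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_k$ be the Hodge Laplacian on the $k$-forms of an arbitrary complete Riemannian manifold $M$. Assuming only that $e^{-s\Delta_k}$ is contractive on $L^{p_0}$ for one $p_0\in(1,2)$, we prove that:
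\begin{itemize}
\item the Riesz transforms $d\Delta_k^{-1/2}$, $d^*\Delta_k^{-1/2}$ are bounded on $L^p$ for $p_0<p\le2$;
\item for $p_0<p<p_0'$, the Hodge projections are bounded on $L^p$ and $\Delta_k$ has a bounded holomorphic functional calculus.
\end{itemize}
The constants do not depend on $M$, on its dimension or on $k$.

The condition is also necessary for dimension-free bounds. For $p\ne2$, the Riesz transforms of the Cartesian powers $M^N$ are uniformly bounded on $L^p$ if and only if $p$ is interior to the interval on which the heat semigroup of $M$ is contractive in all degrees.

On the Heisenberg group $H_n$ we find the threshold in the degree. For $k\le n$, the $L^p$-norms of the Riesz transforms and of the Hodge projections are bounded in $n$ if $k/n$ stays below $2\sqrt{p-1}/p$, and they grow exponentially if $k/n$ stays above it.
\end{abstract}

\maketitle
\tableofcontents

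\section*{Introduction}

Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian of a complete Riemannian manifold $M$, and let $\Delta_k$ be its restriction to $k$-forms. The Riesz transforms $d\Delta^{-1/2}$ and $d^*\Delta^{-1/2}$ are contractions on $L^2$, and the projections onto exact and coexact forms are their products. The problem of their boundedness on $L^p$ goes back to Strichartz \cite{Str}.

For functions and $p\le2$ this problem has recently been solved. Chen, Jiang, Li and Li \cite{CJLL} proved the conjecture of Coulhon and Duong \cite{CD} that $d\Delta_0^{-1/2}$ is of weak type $(1,1)$ on every complete manifold. They use the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{MWZ,O}. This decomposition rests on the heat semigroup being sub-Markovian, or dominated by a sub-Markovian semigroup.

For forms, such a domination requires the curvature term in the Weitzenb\"ock formula to be non-negative. When this holds in degrees $k$ and $k+1$, Bakry \cite{B} proved that $d\Delta_k^{-1/2}$ is bounded for $1<p<\infty$. Negative curvature has been allowed when it is small in a suitable sense, usually together with volume doubling and Gaussian bounds, cf. \cite{CDS,Mag,MO}. Cometx \cite{Co} dispensed with the last two assumptions for $1$-forms and subcritical Ricci curvature.

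The Heisenberg group $H_n$ has a negative Ricci eigenvalue which is constant, and it has no spectral gap, so that it is not subcritical. M\"uller, Peloso and Ricci \cite{MPR} nevertheless proved that its Riesz transforms are bounded in all degrees for $1<p<\infty$, by an explicit diagonalization of $\Delta_k$. Their constants depend on $n$, whereas for functions the bounds are known to be dimension-free \cite{CMZ}.
\medskip

In this paper we give a criterion which is valid on every complete manifold and which does not compare $\Delta_k$ with a scalar operator. Let $\kappa_k=\kappa_k(M)$ be the largest number in $[0,1]$ for which the {\it integrated Kato inequality}
$$
\kappa_k^2\int_M\big|d|\om|\big|^2\le\int_M\big(|d\om|^2+|d^*\om|^2\big)
$$
holds for all test $k$-forms $\om$. The semigroup $e^{-s\Delta_k}$ is contractive on $L^p$ exactly when $|1-2/p|\le\kappa_k$ (Proposition \ref{contr}). Our first main result, contained in Theorems \ref{riesz} and \ref{hodge}, says that, for $|1-2/p|<\kappa_k$,
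\begin{enumerate}
\item[(a)] $d\Delta_k^{-1/2}$ and $d^*\Delta_k^{-1/2}$ are bounded on $L^p$, provided that $p\le2$;
\item[(b)] the Hodge decomposition of $k$-forms holds in $L^p$;
\item[(c)] $m(\Delta_k)$ is bounded on $L^p$ if $m$ is bounded and holomorphic on a sector $|\arg z|<\varphi\le\pi/2$ with $\kappa_k\sin\varphi>|1-2/p|$.
\end{enumerate}
The manifold enters the constants only through a lower bound for $\kappa_k$. By duality, $d\Delta_k^{-1/2}$ is bounded whenever $-\kappa_k<1-2/p<\kappa_{k+1}$.

Next, we prove that the Kato constants govern dimension-free estimates exactly (Theorem \ref{powers}). For $p\neq2$,
\begin{enumerate}
\item[(d)] the Riesz transforms, or the Hodge projections, of the manifolds $M^N$ are bounded on $L^p$ uniformly in $N$ and in the degree if and only if $|1-2/p|<\min_k\kappa_k(M)$.
\end{enumerate}

Finally, we determine when the theorem of \cite{MPR} is dimension-free (Theorem \ref{heis}). Let $k=k(n)\le n$ and $k/n\to\gamma$. Then
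\begin{enumerate}
\item[(e)] the $L^p$-norms of the Riesz transform and of the Hodge projection on the $k$-forms of $H_n$ remain bounded if $\gamma^2+(1-2/p)^2<1$, and grow exponentially with $n$ if $\gamma^2+(1-2/p)^2>1$.
\end{enumerate}
So the theorem of \cite{CMZ} extends to forms of any fixed degree, and it fails in the middle degree for every $p\ne2$.
\medskip

Some remarks on the scope of these results and on the origin of the methods are in order.
\begin{itemize}
\item The main case is $\kappa_k<1$, where no $L^1$-contractivity is available. For $k=0$, (a) gives another proof of the $L^p$-part of \cite{CJLL}, but not of the endpoint estimate.
\item For a fixed $n$ we do not recover the full range of \cite{MPR}. We also leave open the case $\gamma^2+(1-2/p)^2=1$ in (e).
\item The substitution $\om\mapsto|\om|^{p/2-1}\om$ is the usual tool for $L^p$-dissipativity, cf. \cite{CM}. Parts (b) and (c) follow the heat flow method of Carbonaro and Dragi\v cevi\'c \cite{CD1,CD2}, with the Bellman function of Nazarov and Treil \cite{NT}. The point here is that an integrated inequality can replace their pointwise convexity conditions. For $\kappa_k=1$ the angle in (c) is that of \cite{CD1}, and the disc in (e) is the $p$-ellipticity condition of \cite{CD2} for the sublaplacians $L+i\gamma nT$.
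\end{itemize}
\medskip

\noindent{\it Outline of the proof of {\rm(a)}.}
\medskip

As in \cite{OSS}, we remove a set of controlled measure and prove an $L^2$-estimate on its complement. The set, however, does not come from an obstacle problem. From the heat evolution of $f$ we construct a function $\varrho\ge0$ on $M$ such that the Poisson extension of $f$ is bounded above the graph $t=\varrho(x)$. A Rellich identity on this graph, of the kind used on Lipschitz domains \cite{JK}, then controls the Riesz transform on $\{\varrho=0\}$.

In the classical setting one would take for $\varrho$ the distance from a good set, and volume doubling would be needed. Two observations avoid this. The Rellich identity only requires $d\varrho\in L^2$, and this follows from the dissipation of the $L^p$-norm. Moreover, $|e^{-s\Delta_k}f|$ is not dominated by a scalar semigroup, but a truncation of it is dominated by a scalar maximal function up to an error which is square integrable in $(x,\log s)$. This bounds the measure of $\{\varrho>0\}$.

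\section{Differential forms and the Kato constant}\label{forms}

Throughout, $M$ is a connected, complete Riemannian manifold and $1<p<\infty$. We write $\hat p=|1-2/p|$. Forms are complex valued, and $\D\Lambda^k$ is the space of smooth $k$-forms with compact support. The pointwise and the $L^2$ inner products are $(\cdot,\cdot)$ and $\lan\cdot,\cdot\ran$, both linear in the first variable. Norms without a subscript are $L^2$-norms. The derivatives of a smooth form vanish a.e. on its zero set, and integrals containing negative powers of $|\om|$ are taken over $\{\om\ne0\}$.

On $k$-forms we set
$$
D\om=(d\om,d^*\om)\ ,\qquad \sigma(\xi)\om=(\xi\wedge\om,-\xi\lrcorner\,\om)\ .
$$
For locally Lipschitz functions $\phi$ and real covectors $\xi$,
\begin{equation}\label{symbol}
D(\phi\om)=\phi D\om+\sigma(d\phi)\om\ ,\qquad|\sigma(\xi)\om|=|\xi||\om|\ .
\end{equation}

By completeness there are test functions $0\le\chi_j\le1$, eventually equal to $1$ on each compact set, with $\|d\chi_j\|_\infty\to0$. We recall the standard consequences \cite{Str}. The closure of $D$ has domain $\{\om\in L^2:D\om\in L^2\}$, and $\Delta_k=D^*D$ is the unique self-adjoint extension of the Hodge Laplacian.

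Let $R_k=d\Delta_k^{-1/2}$, taken to be zero on harmonic $L^2$-forms. Then $R_{k-1}^*=d^*\Delta_k^{-1/2}$, and the polar decomposition of $D$ is
$$
D=\bR\,\Delta_k^{1/2}\ ,\qquad \bR=(R_k,R_{k-1}^*)\ .
$$
The orthogonal projections onto the closures of $d(\D\Lambda^{k-1})$ and $d^*(\D\Lambda^{k+1})$ are $P_k=R_{k-1}R_{k-1}^*$ and $P'_k=R_k^*R_k$. By the spectral theorem,
\begin{equation}\label{projection}
\lan P_kf,g\ran=2\int_0^\infty\lan d^*e^{-s\Delta}f,d^*e^{-s\Delta}g\ran\,ds\ ,
\end{equation}
and the same holds for $P_k'$ with $d$ in place of $d^*$.

\begin{defn}
The {\it Kato constant} $\kappa_k(M)$ is the largest $\kappa\in[0,1]$ such that
\begin{equation}\label{kato}
\kappa\,\big\|d|\om|\big\|\le\|D\om\|\ ,\qquad\om\in\D\Lambda^k\ .
\end{equation}
\end{defn}

If $\kappa>0$, weak compactness extends \eqref{kato} to $\om\in\dom D$. In particular, harmonic $L^2$-forms then have constant length. We shall also use that
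\begin{equation}\label{components}
|\om|^2=\sum_a|\om_a|^2\quad\Longrightarrow\quad\big|d|\om|\big|^2\le\sum_a\big|d|\om_a|\big|^2\ .
\end{equation}
It shows, for instance, that it suffices to test \eqref{kato} on real forms.

\medskip
{\it In Sections \ref{heat}--\ref{multipliers}, $\kappa$ denotes a fixed number with $0<\kappa\le\kappa_k(M)$.}

\section{The heat semigroup on $L^p\Lambda^k$}\label{heat}

For $f\in\D\Lambda^k$, the heat and Poisson extensions of $f$ are smooth on $M\times[0,\infty)$, by elliptic regularity. Complex times will be needed only in Section \ref{multipliers}.

\begin{lemma}\label{energy}
Assume that $|\vartheta|<\pi/2$ and $\delta=\kappa\cos\vartheta-\hat p\ge0$. Let $f\in\D\Lambda^k$, $u(s)=\exp(-se^{i\vartheta}\Delta)f$ and $h=|u|$. Then $\|u(s)\|_p\le\|f\|_p$ and
\begin{equation}\label{E}
\delta^2\int_0^\infty\!\!\int_Mh^{p-2}\big(|Du|^2+|dh|^2\big)\,dx\,ds\le8\|f\|_p^p\ .
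\end{equation}
\end{lemma}

\begin{proof}
For $0<\eps<1$ let
$$
\phi_\eps(r)=\big(\min\{\max\{r,\eps\},\eps^{-1}\}\big)^{p/2-1}\ ,\qquad\Phi_\eps(r)=\int_0^r\phi_\eps(\tau)^2\tau\,d\tau\ .
$$
Put
$$
\phi=\phi_\eps(h)\ ,\qquad c=1-i\tan\vartheta\ ,\qquad w=\phi^cu\ ,\qquad Y=\sigma(d\phi)u\ .
$$
Since $dh\in L^2$ by \eqref{kato}, both $w$ and $\phi^2u$ are in $\dom D$. By \eqref{symbol}, $|Dw|=|\phi Du+cY|$, and
$$
-\frac d{ds}\int_M\Phi_\eps(h)=\RE\big[e^{i\vartheta}\lan\phi Du,\phi Du+2Y\ran\big]=\cos\vartheta\,\big(\|Dw\|^2-|c|^2\|Y\|^2\big)\ .
$$

We have $|w|=\phi h$. On $\{\eps<h<\eps^{-1}\}$,
$$
|Y|=|p/2-1|\,\phi|dh|\ ,\qquad\big|d|w|\big|=(p/2)\,\phi|dh|\ .
$$
Almost everywhere else, $Y=0$ and $|d|w||=\phi|dh|$. Applying \eqref{kato} to $w$, we obtain
$$
|c|\,\|Y\|\le\frac{\hat p}{\kappa\cos\vartheta}\|Dw\|\ ,\qquad\|\phi\,dh\|\le\frac2\kappa\|Dw\|\ ,\qquad\|\phi Du\|\le2\|Dw\|\ .
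$$
Therefore
$$
-\frac d{ds}\int_M\Phi_\eps(h)\ge\frac{\delta^2}{\kappa^2}\|Dw\|^2\ge\frac{\delta^2}8\big(\|\phi Du\|^2+\|\phi\,dh\|^2\big)\ .
$$
Integrate in $s$ and let $\eps\to0$. Since $\Phi_\eps(r)\to r^p/p$ and $f$ is a test form, both statements follow from Fatou's lemma.
\end{proof}

For the converse we need the following computation, whose proof is in the Appendix. We write $Bv=\sigma(d|v|)v/|v|$ where $v\neq0$, and $Bv=0$ elsewhere.

\begin{lemma}\label{substitution}
Let $1<r<\infty$, $\nu=1-2/r$, $v\in\D\Lambda^k$ and $\om_\eps=(|v|^2+\eps)^{-\nu/2}v$. Then, as $\eps\to0$,
\begin{align*}
\int_M|\om_\eps|^{r-2}|D\om_\eps|^2&\longrightarrow\|Dv-\nu Bv\|^2\ ,\\
\RE\lan\Delta\om_\eps,|\om_\eps|^{r-2}\om_\eps\ran&\longrightarrow\|Dv\|^2-\nu^2\big\|d|v|\big\|^2\ .
\end{align*}
This does not require $\kappa_k(M)>0$.
\end{lemma}

\begin{prop}\label{contr}
On any complete $M$, the operators $e^{-s\Delta_k}$, $s>0$, are contractions on $L^p\Lambda^k$ if and only if $\hat p\le\kappa_k(M)$.
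\end{prop}

\begin{proof}
We may assume that $p\ne2$. Sufficiency is in Lemma \ref{energy}. If the semigroup is contractive and $\om\in\D\Lambda^k$, the function $\RE\lan e^{-s\Delta}\om,|\om|^{p-2}\om\ran$ is largest at $s=0$. Hence $\RE\lan\Delta\om,|\om|^{p-2}\om\ran\ge0$, and Lemma \ref{substitution} gives \eqref{kato} with constant $\hat p$.
\end{proof}

\section{A stopping function}\label{stopping}

In this section and in the next, $C$ denotes an absolute constant. For a non-negative $g\in L^1(M)$, let
$$
\M g=\sup_{\tau>0}\frac1\tau\int_0^\tau e^{-s\Delta_0}g\,ds\ .
$$
The scalar heat semigroup is positive and contractive on $L^1$ and $L^\infty$. The Hopf--Dunford--Schwartz inequality \cite[Section VIII.7]{DS} therefore gives
\begin{equation}\label{hopf}
|\{\M g>1\}|\le C\|g\|_1\ .
\end{equation}
The resolvents $J_s=(I+s\Delta_0)^{-1}$ are averages of the means defining $\M$, so that $J_sg\le\M g$. Moreover, by the spectral theorem,
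\begin{equation}\label{resolvent}
\|dJ_s\psi\|\le\frac1{2\sqrt s}\|\psi\|\ ,\qquad\|\psi-J_s\psi\|\le\frac{\sqrt s}2\|d\psi\|\ .
\end{equation}

\begin{prop}\label{rho}
Let $1<p<2$ with $\delta=\kappa-\hat p>0$, let $f\in\D\Lambda^k$, and set $A=\delta^{-2}\|f\|_p^p$. Then either $M$ has volume at most $A$, or there is a locally Lipschitz function $\varrho\ge0$ on $M$ such that
\begin{enumerate}
\item[\rm(i)] $\|d\varrho\|^2\le CA$;
\item[\rm(ii)] $|\{\varrho>0\}|\le CA$;
\item[\rm(iii)] $|e^{-t\sqrt\Delta}f(x)|\le C$ whenever $t\ge\varrho(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u(s)=e^{-s\Delta}f$ and $h=|u|$. As $s\to\infty$, $u(s)$ converges locally uniformly to the harmonic projection $f_0$ of $f$, and $|f_0|$ is constant. If $|f_0|\ge1$, then $|M|\le\|f_0\|_p^p\le\|f\|_p^p\le A$ by Lemma \ref{energy}. So we assume that $|f_0|<1$.

Fix a smooth function $0\le\chi\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
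$$
\Psi(r)=\chi(r)r^{p/2}\ ,\qquad\psi=\Psi(h)\ ,\qquad a(r)=\Psi'(r)/r\ .
$$
Then $\psi$ is smooth, $\psi\le\min\{h,h^p\}$ and $h\le2+\psi^2$. Also,
\begin{equation}\label{a}
|a(r)|+r|a'(r)|\le Cr^{p/2-2}\,\mathbf 1_{r\ge1}\ .
\end{equation}
We define
\begin{equation}\label{defrho}
\varrho(x)=\sup_{\tau\ge0}\bigg[\Big(\int_0^\tau\psi(x,s)^2\,ds\Big)^{1/2}-2\sqrt\tau\bigg]\ .
\end{equation}

\smallskip
{\it Proof of} (i). For $x$ in a compact set, $\psi(x,s)$ vanishes for all large $s$. Hence the functions in brackets are locally Lipschitz and locally bounded above, uniformly in $\tau$. The differential of each of them is bounded a.e. by $(\int_0^\infty|d\psi|^2ds)^{1/2}$. The supremum may be taken over rational $\tau$, so $\varrho$ is locally Lipschitz and $|d\varrho|$ satisfies the same bound. By \eqref{a} and \eqref{E},
\begin{equation}\label{dpsi}
\|d\varrho\|^2\le\int_0^\infty\|d\psi\|^2\,ds\le CA\ .
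\end{equation}

\smallskip
{\it Proof of} (ii). We have $\de_s\psi=-a(h)\RE(\Delta u,u)$. For a real test function $\varphi$, \eqref{symbol} gives
$$
\int_M\varphi\,\de_s\psi=-\RE\big\lan Du,D(\varphi\,a(h)u)\big\ran=\lan d\varphi,F\ran+\int_M\varphi S\ ,
$$
where the real $1$-form $F$ and the function $S$ are defined by
\begin{align*}
(\xi,F)&=-a(h)\RE\big(Du,\sigma(\xi)u\big)\ ,\\
S&=-\RE\big(Du,\,a(h)Du+a'(h)\sigma(dh)u\big)\ .
\end{align*}
By \eqref{a}, $|F|^2+|S|\le Ch^{p-2}(|Du|^2+|dh|^2)$. Hence
\begin{equation}\label{FS}
\int_0^\infty\!\!\int_M\big(|F|^2+|S|\big)\le CA\ .
\end{equation}
Writing $\Gamma(s)=\int_0^sF\in L^2\Lambda^1$, we have
$$
\int_M\varphi\Big(\psi(s)-\psi(0)-\int_0^sS\Big)=\lan d\varphi,\Gamma(s)\ran\ .
$$
The function in parentheses is integrable. Using the cut-offs $\chi_j$, we can therefore take $\varphi=J_s\varphi_0$, with $\varphi_0$ a test function, because this $\varphi$ is smooth and bounded and $\varphi,d\varphi\in L^2$. It follows that
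$$
J_s\psi(s)=J_s\Big(\psi(0)+\int_0^sS\Big)+(dJ_s)^*\Gamma(s)\ .
$$
Consequently,
\begin{equation}\label{domination}
\psi(s)\le\M g+E(s)\ ,
\end{equation}
where
$$
g=|f|^p+\int_0^\infty|S|\,ds\ ,\qquad E(s)=|\psi(s)-J_s\psi(s)|+|(dJ_s)^*\Gamma(s)|\ .
$$
By \eqref{FS}, $\|g\|_1\le CA$. By \eqref{resolvent}, Hardy's inequality, \eqref{dpsi} and \eqref{FS},
$$
\int_0^\infty\|E(s)\|^2\,\frac{ds}s\le\half\int_0^\infty\|d\psi\|^2\,ds+\half\int_0^\infty\Big(\frac1s\int_0^s\|F\|\Big)^2ds\le CA\ .
$$
From \eqref{domination} we obtain, for a.e. $x$ and every $\tau>0$,
$$
\Big(\frac1\tau\int_0^\tau\psi^2\,ds\Big)^{1/2}\le\M g+\Big(\int_0^\infty E^2\,\frac{ds}s\Big)^{1/2}\ .
$$
Where $\varrho>0$, one of the two terms on the right must exceed $1$. So (ii) follows from \eqref{hopf} and Chebyshev's inequality.

\smallskip
{\it Proof of} (iii). For $t>0$, the subordination formula reads
$$
e^{-t\sqrt\Delta}f=\frac t{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-t^2/4s}\,u(s)\,ds\ ,
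$$
and its kernel is at most $Ct(t^2+s)^{-3/2}$. By \eqref{defrho}, $\int_0^\tau\psi^2\le2\varrho^2+8\tau$ for every $\tau$. Hence
$$
\int_0^\infty\frac{t\,\psi^2\,ds}{(t^2+s)^{3/2}}=\frac32\int_0^\infty\frac t{(t^2+\tau)^{5/2}}\Big(\int_0^\tau\psi^2\Big)d\tau\le\frac{2\varrho^2}{t^2}+16\ .
$$
Since $h\le2+\psi^2$, this proves (iii) for $t>0$. The case $t=0$ follows by continuity.
\end{proof}

\section{Boundedness of the Riesz transforms}\label{rieszsection}

The next lemma is a Rellich inequality on the graph of $\varrho$. It involves no lower bound on $\kappa_k$.

\begin{lemma}\label{rellich}
Let $f\in\D\Lambda^k$ and $U(t)=e^{-t\sqrt\Delta}f$. Let $\varrho\ge0$ be locally Lipschitz, with $d\varrho\in L^2$ and with $\Omega=\{\varrho>0\}$ of finite measure. If $|U(x,t)|\le C_0$ for $t\ge\varrho(x)$, then
$$
\int_{M\setminus\Omega}|\bR f|^2\le2\int_{M\setminus\Omega}|f|^2+2C_0^2\big(|\Omega|+2\|d\varrho\|^2\big)\ .
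$$
\end{lemma}

\begin{proof}
Put $V=\bR U$. Both $U$ and $V$ are $C^1$ functions of $t\ge0$ with values in $L^2$, and $V(t)\to0$ as $t\to\infty$. The polar decomposition of $D$ gives
\begin{equation}\label{CR}
\de_tV=-DU\ ,\qquad\de_tU=-D^*V\ .
\end{equation}

Let $\eta_\eps$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eps,\infty)$, and set
$$
W(x,t)=\eta_\eps\big(t-\varrho(x)\big)\ .
$$
Then $dW=-W_t\,d\varrho$, and $|U|\le C_0$ wherever $W_t\ne0$. So $WU\in\dom D$ for every $t$. Consider
$$
I(t)=\int_MW\big(|V|^2-|U|^2\big)\ .
$$
By \eqref{CR} and \eqref{symbol},
\begin{align*}
I'(t)&=\int_MW_t\big(|V|^2-|U|^2\big)+2\RE\lan D(WU)-WDU,V\ran\\
&=\int_MW_t\Big(|V|^2-|U|^2-2\RE\big(\sigma(d\varrho)U,V\big)\Big)\\
&\ge\int_MW_t\Big(\half|V|^2-\big(1+2|d\varrho|^2\big)|U|^2\Big)\ .
\end{align*}
Now $I(0)=0$ and $\limsup_{t\to\infty}I(t)\le0$. Therefore
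$$
\int_0^\infty\!\!\int_MW_t|V|^2\le2\int_0^\infty\!\!\int_MW_t\big(1+2|d\varrho|^2\big)|U|^2\ .
$$
Since $\int_0^\infty W_t\,dt=1$, the contribution of $\Omega$ to the right-hand side is at most $2C_0^2(|\Omega|+2\|d\varrho\|^2)$. On $M\setminus\Omega$ we have $W_t=\eta_\eps'(t)$ and $d\varrho=0$ a.e. We discard $\Omega$ on the left-hand side and let $\eps\to0$, using the $L^2$-continuity of $U$ and $V$ at $t=0$.
\end{proof}

\begin{thm}\label{riesz}
Let $M$ be complete, $0<\kappa\le\kappa_k(M)$ and $2/(1+\kappa)<p\le2$. Then, for $f\in(L^2\cap L^p)\Lambda^k$,
$$
\|d\Delta_k^{-1/2}f\|_p+\|d^*\Delta_k^{-1/2}f\|_p\le C(p,\kappa)\|f\|_p\ ,
$$
where the constant depends only on $p$ and $\kappa$. Consequently, $R_k$ is bounded on $L^p$ for $-\kappa_k(M)<1-2/p<\kappa_{k+1}(M)$.
\end{thm}

\begin{proof}
Let $p<2$ and $f\in\D\Lambda^k$, and let $A$ be as in Proposition \ref{rho}. We claim that $|\{|\bR f|>1\}|\le CA$. This is obvious if $|M|\le A$.

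Otherwise, take $\varrho$ from that proposition and put $\Omega=\{\varrho>0\}$. By (iii), $|f|\le C$ outside $\Omega$, so that $|f|^2\le C|f|^p$ there. Lemma \ref{rellich} then gives
$$
|\{|\bR f|>1\}|\le|\Omega|+\int_{M\setminus\Omega}|\bR f|^2\le CA\ .
$$
By homogeneity and density,
$$
|\{|\bR f|>\la\}|\le\frac C{(\kappa-\hat p)^2}\,\frac{\|f\|_p^p}{\la^p}\ ,\qquad f\in(L^2\cap L^p)\Lambda^k\ .
$$
This holds for every $p\in(2/(1+\kappa),2)$, and $\bR$ is a contraction on $L^2$. The first statement follows from the Marcinkiewicz theorem, whose constants do not depend on the Hilbert spaces in which the functions take their values. For $p>2$, apply it to $R_k^*=d^*\Delta_{k+1}^{-1/2}$ on $L^{p'}$.
\end{proof}

\section{Hodge decomposition and $L^p$-multipliers}\label{multipliers}

Factoring $P_k$ through Theorem \ref{riesz} would require an assumption in two degrees. We avoid this by a bilinear estimate, which also gives the functional calculus. The function $Q$ below is the mixed term of the Nazarov--Treil function.

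\begin{lemma}\label{bilinear}
Assume that $|\vartheta|<\pi/2$ and $\hat p<\kappa\cos\vartheta$. For $f,g\in\D\Lambda^k$, let $u(s)=\exp(-se^{i\vartheta}\Delta)f$ and $v(s)=\exp(-se^{-i\vartheta}\Delta)g$. Then
$$
\int_0^\infty\!\!\int_M|Du||Dv|\,dx\,ds\le C(p,\kappa,\vartheta)\|f\|_p\|g\|_{p'}\ .
$$
\end{lemma}

\begin{proof}
For $p=2$ this follows from Lemma \ref{energy}. By symmetry we may assume that $p>2$. Put $q=p'$ and normalize $\|f\|_p=\|g\|_q=1$. Constants in this proof depend only on $p,\kappa,\vartheta$. By \eqref{E} for $v$ and the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{mixed}
\int_0^\infty\!\!\int_M|v|^{2-q}|Du|^2\le C\ .
\end{equation}

Let $a=|u|$, $b=(|v|^2+\eps^2)^{1/2}$, and
$$
Q=\int_0^a2r\max\{r^{p-2},b^{2-q}\}\,dr\ .
$$
Then $\de_sQ=2w\RE(\de_su,u)+\beta\RE(\de_sv,v)$, where
$$
w=\max\{a^{p-2},b^{2-q}\}\ ,\qquad\beta=(2-q)\,b^{-q}\min\{a,b^{q-1}\}^2\le b^{q-2}\ .
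$$
Considering separately the regions $a\ge b^{q-1}$ and $a<b^{q-1}$, we find that a.e.
\begin{equation}\label{pointwise}
\begin{aligned}
a^2|d\sqrt w|^2&\le p^2\big(a^{p-2}|da|^2+b^{q-2}|db|^2\big)\ ,\\
b|d\beta|&\le2|da|+2b^{q-2}|db|\ .
\end{aligned}
\end{equation}
Set $\phi=\chi_j\sqrt w$ and
$$
N(s)=\int_M\Big(a^{p-2}|da|^2+b^{q-2}\big(|Dv|^2+|db|^2\big)\Big)+\|d\chi_j\|_\infty^2\int_M\big(a^2w+|v|^q\big)\ .
$$
By \eqref{pointwise}, $\|a\,d\phi\|^2\le CN$. Hence, by \eqref{symbol},
$$
\RE\big[e^{i\vartheta}\lan Du,D(\phi^2u)\ran\big]\ge\cos\vartheta\,\|\phi Du\|^2-CN^{1/2}\|\phi Du\|\ .
$$
Applying \eqref{kato} to $\phi u$, we also get $\kappa\|\phi\,da\|\le\|\phi Du\|+CN^{1/2}$. Together with \eqref{pointwise} and $w\ge b^{2-q}$, this gives
$$
\big|\lan Dv,D(\chi_j^2\beta v)\ran\big|\le CN+2\int_M\chi_j^2|da||Dv|\le CN+CN^{1/2}\|\phi Du\|\ .
$$
Combining the two estimates,
$$
-\frac d{ds}\int_M\chi_j^2Q\ge\cos\vartheta\,\|\phi Du\|^2-CN(s)\ .
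$$

We integrate over $[0,s_0]$ and let $j\to\infty$. By \eqref{E} for $p$ and $q$, the first term of $N$ contributes at most $C$. The second term disappears in the limit. Indeed,
$$
a^2w\le a^p+a^2|v|^{2-q}+\eps^{2-q}a^2\ ,
$$
and the integral of the right-hand side over $M$ is at most $2+\eps^{2-q}\|f\|^2$, by H\"older's inequality and contractivity. The same bound holds for $\int_MQ$ at $s=0$, since $0\le Q\le a^2w$. Letting $s_0\to\infty$ and $\eps\to0$, we obtain \eqref{mixed}.
\end{proof}

\begin{thm}\label{hodge}
Let $M$ be complete and $\hat p<\kappa\le\kappa_k(M)$.
\begin{enumerate}
\item[\rm(i)] The projections $P_k$, $P_k'$ and $I-P_k-P_k'$ extend to bounded projections on $L^p\Lambda^k$, with norms at most $C(p,\kappa)$. Thus $L^p\Lambda^k$ is the direct sum of their ranges.
\item[\rm(ii)] Let $\arcsin(\hat p/\kappa)<\varphi\le\pi/2$. Let $m$ be bounded and holomorphic on $\{|\arg z|<\varphi\}$, and set $m(0)=0$. Then $m(\Delta_k)$ is bounded on $L^p\Lambda^k$, with norm at most $C(p,\kappa,\varphi)\|m\|_\infty$.
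\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from \eqref{projection} and Lemma \ref{bilinear} with $\vartheta=0$.

For (ii) we argue as in \cite{CDMY}. Choose $\vartheta$ and $\varphi_0$ with
$$
\arcsin(\hat p/\kappa)<\pi/2-\vartheta<\varphi_0<\varphi\ .
$$
Put $\tilde m(y)=m(e^y)$ and $m_0(y)=\half\big(\tilde m(y+i\varphi_0)+\tilde m(y-i\varphi_0)\big)$. By the Poisson formula for a strip, $\tilde m=k_0*m_0$ on $\R$, where $\hat k_0(\xi)=1/\cosh(\varphi_0\xi)$. The integrable function
$$
K(y)=\sum_\pm e^{y\pm i\vartheta}\exp(-e^{y\pm i\vartheta})
$$
has Fourier transform $2\Gamma(1-i\xi)\cosh(\vartheta\xi)$. By Stirling's formula, $\hat k_0/\hat K$ is a Schwartz function. Hence $\tilde m=K*\alpha$ with $\|\alpha\|_\infty\le C\|m\|_\infty$. This means that, for $x\ge0$,
$$
m(x)=\sum_\pm e^{\pm i\vartheta}\int_0^\infty\alpha(-\log s)\,x\exp(-se^{\pm i\vartheta}x)\,ds\ .
$$
With the notation of Lemma \ref{bilinear}, $\lan\Delta\exp(-2se^{i\vartheta}\Delta)f,g\ran=\lan Du(s),Dv(s)\ran$. That lemma, applied with $\pm\vartheta$, concludes the proof.
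\end{proof}

\section{Cartesian powers}\label{products}

We set $\kappa(M)=\min_k\kappa_k(M)$ and give $M^N$ the product metric.

\begin{thm}\label{powers}
For a complete manifold $M$ and $p\ne2$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $|1-2/p|<\kappa(M)$;
\item[\rm(ii)] the operators $R_k$, $R_k^*$ of $M^N$ are bounded on $L^p$, uniformly in $N$ and $k$;
\item[\rm(iii)] the projections $P_k$ of $M^N$ are bounded on $L^p$, uniformly in $N$ and $k$.
\end{enumerate}
\end{thm}

\begin{proof}
The exterior bundle of $M^N$ is a tensor product, and its Hodge Laplacian is the sum of those of the factors. Freeze all variables but one, and expand a form in a homogeneous orthonormal basis of the other factors. Then \eqref{components} shows that $\kappa(M^N)\ge\kappa(M)$. So (i) implies (ii), by Theorem \ref{riesz} and duality. Clearly (ii) implies (iii).

Assume that (iii) holds with a bound $K\ge1$. By self-adjointness, the same bound holds on $L^{p'}$. Let $r\in\{p,p'\}$. We claim that, for every real $\om\in\D\Lambda^k(M)$,
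\begin{equation}\label{strict}
\int_M|\om|^{r-2}|D\om|^2\le8K^2z\ ,\qquad\text{where }z=\lan\Delta\om,|\om|^{r-2}\om\ran\ .
\end{equation}

Normalize $\|\om\|_r=1$, and regard $|\om|^rdx$ as a probability measure. Write $\Delta\om=X\om+|\om|Y$, with $X$ scalar and $Y$ pointwise orthogonal to $\om$. Then $X$ and $|Y|$ have finite $r$-th moments, and $X$ has mean $z$. On $M^N$, let $\om_N=\om(x_1)\wedge\dots\wedge\om(x_N)$. By pointwise orthogonality,
\begin{align*}
|\Delta\om_N-Nz\om_N|^2&=|\om_N|^2\Big[\Big(\sum_i(X(x_i)-z)\Big)^2+\sum_i|Y(x_i)|^2\Big]\ ,\\
|d\om_N|^2&=|\om_N|^2\sum_i|d\om(x_i)|^2/|\om(x_i)|^2\ ,
\end{align*}
and the second identity also holds for $d^*$. The law of large numbers in $L^r$, and a truncation of $Y$, give
$$
\|\Delta\om_N-Nz\om_N\|_r=o(N)\ .
$$
Put $a_1=\int|\om|^{r-2}|d\om|^2$ and $a_2=\int|\om|^{r-2}|d^*\om|^2$. The strong law of large numbers and Fatou's lemma give
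$$
\liminf_{N\to\infty}N^{-1/2}\|d\om_N\|_r\ge\sqrt{a_1}\ ,\qquad\liminf_{N\to\infty}N^{-1/2}\|d^*\om_N\|_r\ge\sqrt{a_2}\ .
$$

We now add one more factor. Choose a smooth real function $\varphi$ with $|d\varphi|=1$ on some open subset of $M$, for instance a local distance function. Let $\chi$ be a test function supported there, with $\|\chi\|_r=1$. Fix $\mu>0$, set $\tau=\sqrt{\mu N}$, and let
$$
\xi_1=\chi e^{i\tau\varphi}d\varphi\ ,\qquad\xi_2=\chi e^{i\tau\varphi}\ .
$$
Then $\|\Delta\xi_j-\tau^2\xi_j\|_r=O(\tau)$, while $\|d^*\xi_1\|_r$ and $\|d\xi_2\|_r$ are both $\tau+O(1)$. The forms $\Xi_j=\om_N\wedge\xi_j$ on $M^{N+1}$ therefore satisfy
$$
\|\Delta\Xi_j\|_r=N|z+\mu|+o(N)\ .
$$
The projection of $\Delta\Xi_j$ onto exact forms is $dd^*\Xi_j$. Sorting its terms by their degree in the last variable, we see that it has $\pm d\om_N\wedge d^*\xi_j$ and $\pm d^*\om_N\wedge d\xi_j$ among its pointwise orthogonal components. Letting $N\to\infty$, we get $\sqrt{\mu a_j}\le K|z+\mu|$ for $j=1,2$. Hence
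$$
\mu(a_1+a_2)\le2K^2(z+\mu)^2\qquad\text{for all }\mu>0\ .
$$
If $a_1+a_2=0$, then $D\om=0$ and $z=0$. Otherwise the inequality forces $z>0$, and we choose $\mu=z$. This proves \eqref{strict}.

By Lemma \ref{substitution}, applied with $r=p$ and $r=p'$, every real $v\in\D\Lambda^k(M)$ satisfies
$$
\|Dv\pm\hat pBv\|^2\le8K^2\big(\|Dv\|^2-\hat p^2\big\|d|v|\big\|^2\big)
$$
with both signs. The average of the two left-hand sides is at least $\|Dv\|^2$. Thus
$$
\hat p^2\big\|d|v|\big\|^2\le\Big(1-\frac1{8K^2}\Big)\|Dv\|^2
$$
in every degree, and this gives (i).
\end{proof}

\section{The Heisenberg group}\label{heisenberg}

We use the conventions and the formulas of \cite[Section 1]{MPR}. On $H_n=\C^n\times\R$, the left-invariant vector fields
$$
Z_j=\sqrt2\Big(\de_{z_j}-\frac i4\bar z_j\de_t\Big)\ ,\qquad\bar Z_j\ ,\qquad T=\de_t
$$
are orthonormal, and $[Z_j,\bar Z_j]=iT$. The dual frame is $\zeta_j,\bar\zeta_j,\theta$, and $L=-\sum_j(Z_j\bar Z_j+\bar Z_jZ_j)$ is the sublaplacian. On horizontal forms, set
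$$
\de=\sum_j\zeta_j\wedge Z_j\ ,\qquad\bar\de=\sum_j\bar\zeta_j\wedge\bar Z_j\ ,\qquad d_H=\de+\bar\de\ ,\qquad e=d\theta\wedge\ .
$$
Identify $\om=\om_1+\theta\wedge\om_2$ with the pair of horizontal forms $(\om_1,\om_2)$. Then
\begin{equation}\label{matrices}
d^*=\begin{pmatrix}d_H^*&-T\\e^*&-d_H^*\end{pmatrix}\ ,\qquad
\Delta=\begin{pmatrix}\Delta_H-T^2+ee^*&i\bar\de-i\de\\i\de^*-i\bar\de^*&\Delta_H-T^2+e^*e\end{pmatrix}\ .
\end{equation}
Here $\Delta_H=\de\de^*+\de^*\de+\bar\de\bar\de^*+\bar\de^*\bar\de$ acts componentwise on forms of bidegree $(a,b)$, as $L+i(b-a)T$. Moreover $\de\bar\de^*+\bar\de^*\de=0$, and $e^*e-ee^*=n-j$ on horizontal $j$-forms.

The $*$-operator interchanges the degrees $k$ and $2n+1-k$, so we only consider $k\le n$. We set
$$
\gamma_p=\frac{2\sqrt{p-1}}p=\sqrt{1-\hat p^2}\ .
$$

\begin{thm}\label{heis}
Let $1<p<\infty$ and $\eps>0$. There are positive constants $C,c$, depending only on $p$ and $\eps$, such that the following hold on $H_n$ for all $n$ and $0\le k\le n$.
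\begin{enumerate}
\item[\rm(i)] If $k\le(\gamma_p-\eps)n$, the norms of $R_k$ and $P_k$ on $L^p\Lambda^k$ are at most $C$.
\item[\rm(ii)] If $k\ge(\gamma_p+\eps)n$, both norms are at least $c\exp(\eps^2n/25)$.
\end{enumerate}
\end{thm}

\subsection{The Kato constants of $H_n$}\quad
\medskip

The first step below is close to the Bochner-type inequalities of Rumin \cite{R}.

\begin{prop}\label{katoheis}
For $0\le k\le n$,
$$
\kappa_k(H_n)^2\ge\frac{n-k}{n-k+1}\Big(1-\frac{k^2}{n^2}\Big)\ge1-\frac{k^2}{n^2}-\frac2n\ .
$$
\end{prop}

\begin{proof}
Let $\om\in\D\Lambda^k$ and $\ell=n-k+1$. We have $\|e\om_2\|^2\ge\ell\|\om_2\|^2$ and
$$
\|(\de^*-\bar\de^*)\om_1\|^2+\|(\de-\bar\de)\om_1\|^2=\lan\Delta_H\om_1,\om_1\ran\ .
$$
So the off-diagonal entries in \eqref{matrices} contribute at least $-\ell\|\om_2\|^2-\ell^{-1}\lan\Delta_H\om_1,\om_1\ran$ to $\lan\Delta\om,\om\ran$. It follows that
\begin{equation}\label{lower}
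\|D\om\|^2\ge(1-\ell^{-1})\big(\lan\Delta_H\om_1,\om_1\ran+\lan\Delta_H\om_2,\om_2\ran\big)+\|T\om\|^2\ .
\end{equation}

On a scalar component $f$ of $\om$, $\Delta_H$ acts as $L+i\gamma nT$ with $|\gamma|\le k/n$, and
$$
\lan(L+i\gamma nT)f,f\ran=\sum_j\big((1+\gamma)\|Z_jf\|^2+(1-\gamma)\|\bar Z_jf\|^2\big)\ .
$$
Since $|Z_j|f||\le\half(|Z_jf|+|\bar Z_jf|)$, the Cauchy--Schwarz inequality gives
$$
(1-\gamma^2)\big|d_H|f|\big|^2=2(1-\gamma^2)\sum_j\big|Z_j|f|\big|^2\le\sum_j\big((1+\gamma)|Z_jf|^2+(1-\gamma)|\bar Z_jf|^2\big)\ .
$$
Also $|T|f||\le|Tf|$. We sum over the components and use \eqref{lower} and \eqref{components}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis} {\rm(i)}]
We have $k\le n-1$ and $\gamma_p^2-k^2/n^2\ge\eps^2$. For $j=k,k+1$, Proposition \ref{katoheis} gives
$$
\kappa_j(H_n)^2\ge1-\frac{k^2}{n^2}-\frac4n\ge\hat p^2+\eps^2-\frac4n\ .
$$
For $n\ge8/\eps^2$, Theorems \ref{riesz} and \ref{hodge} apply with $\kappa^2=\hat p^2+\eps^2/2$. The finitely many remaining cases are covered by \cite[Theorem 10.1]{MPR}, which asserts that every $R_k$ on $H_n$ is bounded on $L^p$ for $1<p<\infty$.
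\end{proof}

\subsection{Exponential lower bounds}\quad
\medskip

\begin{proof}[Proof of Theorem \ref{heis} {\rm(ii)}]
The operators in question are non-zero, so we may assume that $n$ is large. We first prove that, if $m\le n-1$ and $m/(n+1)\ge\gamma_p+\eps/2$, then
\begin{equation}\label{growth}
\|R_m\|_{p\to p}\ ,\ \|P_{m+1}\|_{p\to p}\ \ge\ c\exp(3\eps^2n/32)\ .
\end{equation}

As in \cite[Section 5]{MPR}, consider the $(m,0)$-form
$$
\beta_0=\sum_{j=1}^{m+1}(-1)^jz_j\,\zeta_1\wedge\dots\wedge\widehat{\zeta_j}\wedge\dots\wedge\zeta_{m+1}\ .
$$
If $\phi$ depends only on $|z|^2$ and $t$, then $\bar Z_j\phi=z_j\tilde\phi$ with $\tilde\phi$ independent of $j$. Up to sign, $\beta_0$ is a contraction with $\sum_j z_jZ_j$, so that $\de^*(\phi\beta_0)=0$. For reasons of bidegree, $\bar\de^*$ and $e^*$ also annihilate $\phi\beta_0$. By \eqref{matrices},
\begin{equation}\label{scalar}
\Delta(\phi\beta_0)=(L-imT-T^2)(\phi\beta_0)\ ,\qquad d^*(\theta\wedge\phi\beta_0)=-T(\phi\beta_0)\ .
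\end{equation}

For $\la,b>0$, let $\beta_{\la,b}=e^{-i\la t-b|z|^2/4}\beta_0$. Using $L=-2\sum_jZ_j\bar Z_j+inT$, we compute
$$
\Delta\beta_{\la,b}=\Big[(n+1)b-(m+1)\la+\la^2+(\la^2-b^2)\frac{|z|^2}4\Big]\beta_{\la,b}\ .
$$
Hence, with $y(s)=\cosh\la s+(b/\la)\sinh\la s$, the form
\begin{equation}\label{gaussian}
e^{((m+1)\la-\la^2)s}\,y^{-n-1}\,\beta_{\la,\,y'/y}
\end{equation}
solves the heat equation with initial value $\beta_{\la,b}$. Its pointwise product with $\beta_{\la,b'}$, integrated over $\C^n$, is
$$
G_\la(s)=e^{((m+1)\la-\la^2)s}(y'+b'y)^{-n-1}\int_{\C^n}|\beta_0|^2e^{-|z|^2/4}\,dz\ .
$$
This function is positive and continuous in $(\la,s)$.

We choose $b=(p-1)^{-1/2}$ and $b'=1/b$, so that $pb=p'b'=b+b'=2/\gamma_p$. Then
$$
\frac{G_1(s)}{G_1(0)}=\frac{e^{ms}}{(\cosh s+\gamma_p\sinh s)^{n+1}}\ge\exp\Big((n+1)\frac{\eps s-s^2}2\Big)\ ,
$$
because the second derivative of $\log(\cosh s+\gamma_p\sinh s)$ is at most $1$. In particular,
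\begin{equation}\label{G}
G_1(s)\ge\exp(3\eps^2n/32)\,G_1(0)\ ,\qquad\eps/4\le s\le\eps/2\ .
\end{equation}

It remains to localize in $t$. Fix a non-zero Schwartz function $\chi$ on $\R$ whose Fourier transform is supported in $[-1,1]$. For small $\eta>0$, put $\chi_\eta(t)=\chi(\eta t)$ and
$$
\beta=\chi_\eta\beta_{1,b}\ ,\qquad\beta'=\chi_\eta\beta_{1,b'}\ .
$$
The functions $|\beta|^p$ and $|\beta'|^{p'}$ contain the same Gaussian factor $e^{-(b+b')|z|^2/4}$. For the corresponding probability measure, the $L^p$- and $L^{p'}$-norms of $|\beta_0|=(\sum_{j\le m+1}|z_j|^2)^{1/2}$ are at most $C_p$ times its $L^2$-norm. This follows from Minkowski's inequality and the one-dimensional case. Hence
\begin{equation}\label{norms}
\|\beta\|_p\|\beta'\|_{p'}\le C_p\|\chi_\eta\|_2^2\,G_1(0)\ .
\end{equation}

By uniqueness in $L^2$, $e^{-s\Delta}\beta$ is the superposition in $\la$ of the solutions \eqref{gaussian}. We now use \eqref{scalar}, \eqref{projection}, the identity $x^{-1/2}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-sx}ds$, and Plancherel's formula in $t$. They give
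\begin{align*}
|\lan R_m\beta,\theta\wedge\beta'\ran|&=\frac{\|\chi_\eta\|_2^2}{\sqrt\pi}\int\!\!\int_0^\infty\la\,s^{-1/2}G_\la(s)\,ds\,d\mu_\eta(\la)\ ,\\
\lan P_{m+1}(\theta\wedge\beta),\theta\wedge\beta'\ran&=\|\chi_\eta\|_2^2\int\!\!\int_0^\infty\la^2G_\la(s)\,ds\,d\mu_\eta(\la)\ ,
\end{align*}
where $\mu_\eta$ is a probability measure supported in $|\la-1|\le\eta$. The integrands are positive, so we may restrict $s$ to $[\eps/4,\eps/2]$ and let $\eta\to0$. Then \eqref{G} and \eqref{norms} prove \eqref{growth}.

If $k\ge(\gamma_p+\eps)n$ and $n\ge4/\eps$, then $(k-1)/(n+1)\ge\gamma_p+\eps/2$. So \eqref{growth} applies to $P_k$ for $k\le n$, and to $R_k$ for $k\le n-1$.

Finally, let $k=n$. By \eqref{lower} there are no harmonic $L^2$-forms, so that $I-P_n=R_n^*R_n$. The $*$-operator shows that $R_n$ and $R_n^*$ have the same $L^p$-norm. Hence $\|R_n\|_{p\to p}^2\ge\|P_n\|_{p\to p}-1$, and we conclude since $3/64>1/25$.
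\end{proof}

\section{Applications}\label{applications}

\subsection{Curvature conditions}\quad
\medskip

Write the Weitzenb\"ock formula as $\Delta_k=\nabla^*\nabla+\mathcal W_k$. If $\mathcal W_k\ge-V$, the pointwise inequality $|d|\om||\le|\nabla\om|$ gives
$$
\big\|d|\om|\big\|^2\le\|D\om\|^2+\int_MV|\om|^2\ .
$$
We obtain the following statement, with no assumption on volume growth or on the heat kernel.

\begin{cor}
The conclusions of Theorems \ref{riesz} and \ref{hodge} hold on a complete manifold in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\mathcal W_k\ge-V$, where $V\ge0$, $0<\kappa\le1$ and $\int V|\varphi|^2\le(1-\kappa^2)\|d\varphi\|^2$ for all test functions $\varphi$;
\item[\rm(ii)] $\mathcal W_k\ge-K$ and $\Delta_k\ge\la$ for constants $K\ge0$ and $\la>0$, with $\kappa^2=\la/(\la+K)$.
\end{enumerate}
\end{cor}

Neither condition holds for $1$-forms on $H_n$, although $\kappa_1(H_n)\to1$ by Proposition \ref{katoheis}.

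\subsection{Dirac operators}\quad
\medskip

The proofs of Theorem \ref{riesz} and Theorem \ref{hodge} (ii) use only completeness, \eqref{symbol} and \eqref{kato}. They therefore apply to any first-order operator between Hermitian bundles with these properties, and in particular to Dirac operators. For the Hodge--Dirac operator, \eqref{components} gives \eqref{kato} on the whole exterior algebra with constant $\kappa(M)$. By self-adjointness we obtain the following.

\begin{cor}
If $M$ is complete and $|1-2/p|<\kappa\le\kappa(M)$, then $\operatorname{sgn}(d+d^*)$ is bounded on $L^p\Lambda(M)$, with norm at most $C(p,\kappa)$.
\end{cor}

\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma \ref{substitution}]
Let $\om\in\D\Lambda^k$ and $h=|\om|$, and put $\alpha=(h^2+\eta)^{(r-2)/2}$ for $0<\eta\le1$. We first show that
\begin{equation}\label{finite}
\int_Mh^{r-2}|\nabla\om|^2<\infty\ .
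\end{equation}
This is clear for $r\ge2$. For $r<2$ we use $|dh|\le|\nabla\om|$ to get
$$
(r-1)\int_M\alpha|\nabla\om|^2\le\RE\lan\nabla\om,\nabla(\alpha\om)\ran\le\int_M|\nabla^*\nabla\om|\,h^{r-1}\ ,
$$
and we let $\eta\to0$.

By \eqref{finite} and dominated convergence, we can let $\eta\to0$ in the identity $\lan\Delta\om,\alpha\om\ran=\lan D\om,D(\alpha\om)\ran$. This gives
$$
\lan\Delta\om,h^{r-2}\om\ran=\int_{\{h>0\}}\big(D\om,D(h^{r-2}\om)\big)\ .
$$
This integrand and $h^{r-2}|D\om|^2$ are both bounded by a multiple of $h^{r-2}|\nabla\om|^2$.

Now take $\om=\om_\eps$ with $\eps\le1$. Since $\nu r=r-2$,
$$
|\om_\eps|^{r-2}|\nabla\om_\eps|^2\le4\Big(\frac{|v|^2}{|v|^2+\eps}\Big)^{(r-2)/2}|\nabla v|^2\le4\big(1+|v|^{r-2}\big)|\nabla v|^2\ .
$$
The right-hand side is integrable, by \eqref{finite} applied to $v$. By dominated convergence, the two limits are the integrals over $\{v\ne0\}$ of the corresponding expressions for $\om=|v|^{-\nu}v$. For this form, $h^{r/2-1}=|v|^\nu$ and $h^{r-2}\om=|v|^\nu v$. So \eqref{symbol} gives
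$$
h^{r/2-1}D\om=Dv-\nu Bv\ ,\qquad h^{1-r/2}D(h^{r-2}\om)=Dv+\nu Bv\ .
$$
Since $|Bv|=|d|v||$, both formulas follow.
\end{proof}

\end{document}
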